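# Hodge theory in the Sobolev topology of every real order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana, Krantz and Peloso proved that the Hodge Laplacian formed with the $W^1$ inner product on a smooth Euclidean domain gains two derivatives in $L^2$-Sobolev spaces. We prove this for Sobolev inner products of every real order, on compact manifolds with boundary, in $L^p$-Sobolev and Hölder spaces. We determine the exact range of $L^p$-Sobolev exponents in every degree. We also prove subelliptic estimates for the $\bar\partial$-Neumann problem in the Sobolev topology of every real order on pseudoconvex domains of finite type.

## 1. Introduction

Let $M$ be a compact connected smooth Riemannian manifold of dimension $n\ge2$ with nonempty boundary. Embed it as a smooth domain in a closed Riemannian manifold $\hat M$. If $M\subset\mathbb R^n$, take $\hat M$ to be a large flat torus. Forms are complex valued, and "smooth" means smooth up to the boundary.

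We write $H^r_p$ ($1<p<\infty$) and $C^r_*$ for the restrictions to the interior of $M$ of the Bessel potential and Hölder–Zygmund spaces of forms. Put $H^r=H^r_2$, with norm $\|\cdot\|_r$, and let $(\cdot,\cdot)$ be the $L^2$ inner product.

Fix an inner product $a$ that defines the topology of $H^s$ and makes forms of different degrees orthogonal. We treat two standard kinds.

**(I)** $s$ is a nonnegative integer and $a(u,v)=\sum_j(L_ju,L_jv)$, where the $L_j$ are finitely many smooth differential operators of order at most $s$. Examples are $\sum_{j\le s}(\nabla^ju,\nabla^jv)$ and, in $\mathbb R^n$, $\sum_{|\alpha|\le s}c_\alpha(\partial^\alpha u,\partial^\alpha v)$ with $c_\alpha>0$.

**(II)** $s$ is any real number and $a$ is given by the restriction norm
$$a(u,u)^{1/2}=\inf\{\|(1+\Delta)^{s/2}U\|_{L^2}:\ U\text{ extends }u\}.$$
Here $\Delta\ge0$ is the Hodge Laplacian on $\hat M$. If $M\subset\mathbb R^n$, one may use $\mathbb R^n$ instead of $\hat M$.

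Give $d$ the domain $\{u\in H^s:du\in H^s\}$ and let $d^*$ be its adjoint for $a$. Put $\Box=dd^*+d^*d$ and $\mathcal H=\bigoplus_q\mathcal H^q=\ker\Box$. Let $P_{\mathcal H}$ be the $a$-orthogonal projection onto $\mathcal H$. The Green operator $N$ vanishes on $\mathcal H$ and inverts $\Box$ on $\mathcal H^\perp$.

### Previous results

The case $s=0$ with the $L^2$ inner product is classical; see [Sw].

Fontana, Krantz and Peloso [FKP1] treat the standard inner product with $s=1$ on $M\subset\mathbb R^n$. They prove that $\mathcal H^q$ is finite dimensional and that $\|Nf\|_{r+2}\le C\|f\|_r$ for $r>1/2$. They identify $\mathcal H^0$, and they leave manifolds and general $s$ as open problems. I know of no later extension of their estimate.

For Euclidean domains, closed range and the cohomology at every Sobolev order follow from Costabel–McIntosh [CM]. Together with the theory of Hilbert complexes [BL], this gives the orthogonal decomposition and $\dim\mathcal H^q$, but it gives no regularity for $N$. Hodge theories within the Boutet de Monvel algebra appear in [RS, KTT, SS, Le]. They use $L^2$ adjoints, possibly after an auxiliary order reduction, rather than adjoints for a prescribed Sobolev inner product.

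The stated ultimate goal of [FKP1] is the corresponding $\bar\partial$-Neumann problem. Its solvability in $H^s$, $s\ge0$, on pseudoconvex domains is proved in [FKP2], without gain of derivatives. Estimates are announced there for $s=1$ on strongly pseudoconvex domains, and the sequel [FKP3] concerns $Z(q)$ domains. Sobolev projections onto holomorphic functions on strongly pseudoconvex domains were studied by Boas [Bo] and Engliš [En].

### New results

**Theorem A.** Let $a$ be of kind (I) or (II), and let $1<p<\infty$.

(a) There is an $a$-orthogonal decomposition $H^s=\operatorname{ran}d\oplus\operatorname{ran}d^*\oplus\mathcal H$. Harmonic forms are smooth, and $\mathcal H^q\to H^q_{\rm dR}(M)$ is an isomorphism.

(b) We have $\operatorname{dom}d\cap\operatorname{dom}d^*\subset H^{s+1}$, with
$$\|u\|_{s+1}\le C(\|du\|_s+\|d^*u\|_s+\|u\|_s).$$

(c) The estimate $\|Nf\|_{H^{r+2}_p}\le C\|f\|_{H^r_p}$ holds for all smooth $q$-forms $f$ **if and only if**
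$$r>s-1+\tfrac1p\quad(0\le q<n),\qquad\qquad r>s-2+\tfrac1p\quad(q=n).$$

(d) For $r>s-1+1/p$, the three projections in (a) are bounded on $H^r_p$, and $dN,\ d^*N:H^r_p\to H^{r+1}_p$ are bounded. For $r>s-1$ the same holds in the scale $C^r_*$, and $N:C^r_*\to C^{r+2}_*$ is bounded.

(e) Let $r>s-1+1/p$, $f\in H^r_p$ and $P_{\mathcal H}f=0$. Then $Nf$ is the unique solution $u\in H^{r+2}_p$ with $P_{\mathcal H}u=0$ of
$$\Box u=f,\qquad u,\ du\in\operatorname{dom}d^*,$$
understood as the boundary value problem (6) below.

The estimate of [FKP1] is the case $s=1$, $p=2$, $r>1/2$, $M\subset\mathbb R^n$ of (c). Even in that setting, (c) adds two facts. The threshold $1/2$ is sharp for $q<n$, and in top degree the true threshold is $-1/2$.

Next let $M=\overline\Omega$, where $\Omega\subset\mathbb C^m$, $m\geq2$, is smooth, bounded and pseudoconvex. A dagger denotes the $L^2$ Hilbert space adjoint. Assume the ordinary subelliptic estimate, for some $0<\varepsilon\le1/2$:
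$$\|u\|_\varepsilon\le C(\|\bar\partial u\|_0+\|\bar\partial^\dagger u\|_0)\tag{1}$$
for $(0,q)$-forms in $\operatorname{dom}\bar\partial\cap\operatorname{dom}\bar\partial^\dagger$, $q\ge1$. It holds with $\varepsilon=1/2$ on strongly pseudoconvex domains (Kohn; see [St]), and with some $\varepsilon$ on domains of finite type [Ca]. Define $\bar\partial^*,\Box,\mathcal H,N$ on $(0,*)$-forms using $a$, as above.

**Theorem B.** Assume (1), and let $a$ be of kind (I) or (II). Then $\bar\partial$ has closed range in $H^s$, and $\mathcal H^q=0$ for $q\ge1$. For every $r\ge s$:

(a) the $a$-orthogonal projection onto $\ker\bar\partial$ is bounded on $H^r$ in every degree;

(b) the $a$-minimal solution operator $\bar\partial^*N$, and also $\bar\partial N$, are bounded $H^r\to H^{r+\varepsilon}$;

(c) $N:H^r\to H^{r+2\varepsilon}$ is bounded.

The method is to conjugate by an order-reducing operator with scalar principal symbol. This turns the Sobolev complex into an order-zero perturbation of the $L^2$ complex, with an inner product given by an operator of order zero.

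For noninteger $s$ the choice of inner product matters. Section 7 shows that Theorem A is false for the spectral interpolation inner product. I make no claim about the Gagliardo inner product.

## 2. Quoted tools

Let $e$ denote extension by zero from $M$ to $\hat M$. For an operator $Q$ on $\hat M$, let $Q_+w$ be the restriction of $Qew$ to the interior of $M$.

### Transmission types

A classical pseudodifferential operator of real order $\ell$, with symbol $\sum_j\sigma_j$, has *type $\mu$* if
$$\partial_x^\beta\partial_\xi^\alpha\sigma_j(x,-\eta)=e^{i\pi(\ell-2\mu-j-|\alpha|)}\,\partial_x^\beta\partial_\xi^\alpha\sigma_j(x,\eta)$$
for all $j,\alpha,\beta$ and $x\in\partial M$, where $\eta$ is the inward conormal [G3].

By the symbol calculus, types add under composition, and the adjoint of an operator of order $\ell$ and type $0$ has type $\ell$. An operator $Q$ has type $0$ exactly when $Q_+$ preserves smoothness [Hö, Theorem 18.2.18]. For integer order, type $0$ is Boutet de Monvel's transmission condition.

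### The Boutet de Monvel calculus

For integers $\ell\le0$, let $\mathcal B^\ell$ be the space of classical operators $Q_++G$ of order $\ell$ and class $0$. Here $Q$ has type $0$ and $G$ is a singular Green operator. We use the following facts [BdM, RS, G2].

**(B1)** $\mathcal B^\ell\mathcal B^{\ell'}\subset\mathcal B^{\ell+\ell'}$. Each $\mathcal B^\ell$ is closed under $\dagger$ and contains the operators with smooth kernel. If $L$ is a differential operator of order $k\le-\ell$, then $L\mathcal B^\ell\subset\mathcal B^{\ell+k}$.

**(B2)** Elements of $\mathcal B^\ell$ are bounded $H^\rho_p\to H^{\rho-\ell}_p$ for $\rho>-1+1/p$, and $C^\rho_*\to C^{\rho-\ell}_*$ for $\rho>-1$ [G1, Jo].

**(B3)** If an element of $\mathcal B^0$ is invertible on $L^2$, its inverse lies in $\mathcal B^0$ [RS, §3.1.1], [Sc].

**(B4)** For the maximal operator $d$ on $L^2$, the square of the self-adjoint operator $S_0=d+d^\dagger$ is the Hodge Laplacian with absolute boundary conditions. This boundary problem is elliptic [Sw], so $(S_0^2+1)^{-1}\in\mathcal B^{-2}$.

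**(B5)** Let $A$ be an operator of the calculus of order $1$ and class at most $1$, and let $\rho\ge1$. If its interior and boundary principal symbols vanish, it has order $0$ and is bounded on $H^\rho$. If both symbols are injective, then
$$\|w\|_\rho\le C(\|Aw\|_{\rho-1}+\|w\|_0);$$
see [G1, Jo]. This fact is needed only for Theorem B.

### Order reduction

For each real $s$ there is an invertible, degree-preserving, classical elliptic operator $\Lambda$ of order $s$ on forms over $\hat M$ with two properties:

- its principal symbol is scalar and is the same in all degrees;
- $\Lambda$ and $\Lambda^{-1}$ preserve the property of vanishing in the interior of $M$.

This is Grubb's operator $\Lambda_-^{(s)}$. See [G3, Theorem 1.3 and its proof], with the parameter $\zeta$ there fixed and large. The extension to bundles is noted just before that theorem and follows [G1]: one uses the same scalar symbol in every local trivialization.

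Define $Ju$ by extending $u$ to $\hat M$, applying $\Lambda$, and restricting. The result does not depend on the extension. The operator $J$ is an isomorphism
$$H^r_p\to H^{r-s}_p,\qquad C^r_*\to C^{r-s}_*\qquad(r\in\mathbb R),$$
and $J^{-1}$ is obtained in the same way from $\Lambda^{-1}$. In particular, $\Lambda$ and $\Lambda^{-1}$ have type $0$.

### Function spaces

We use the following facts from [Tr]. Smooth forms are dense in every $H^t_p$, and these spaces interpolate in $t$. For $-1+1/p<t<1/p$, the dual of $H^t_p$ is $H^{-t}_{p'}$. For $1/p<t<1+1/p$, the map $e$ is bounded into $H^t_p(\hat M)$ on the forms in $H^t_p$ with zero boundary values.

## 3. Reduction to $L^2$

This section applies equally to $d$ and to $\bar\partial$. Call $B\in\mathcal B^0$ *positive* if it preserves degree and $B=B^\dagger\ge c>0$.

**Lemma 1.** If $a$ is of kind (I) or (II), then $a(u,v)=(BJu,Jv)$ for a positive $B\in\mathcal B^0$.

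*Proof.* The identity defines a bounded, degree-preserving operator $B=B^\dagger\ge c>0$ on $L^2$. We must show that $B\in\mathcal B^0$.

In case (I), $J^{-1}=(\Lambda^{-1})_+\in\mathcal B^{-s}$. By (B1),
$$B=\sum_j(L_jJ^{-1})^\dagger(L_jJ^{-1})\in\mathcal B^0 .$$

In case (II), put $A=(1+\Delta)^{-s}$. If the ambient space is $\mathbb R^n$, replace $A$ by $\chi A\chi$, where the cutoff $\chi$ equals $1$ near $M$, and regard it as an operator on the torus.

The symbol of $A$ satisfies $\sigma_j(x,-\xi)=(-1)^j\sigma_j(x,\xi)$. It inherits this parity from the resolvent of $\Delta$ in Seeley's construction of powers. Hence $A$ has order $-2s$ and type $-s$. It follows that $Q=\Lambda A\Lambda^\dagger$ has order $0$ and type $0-s+s=0$, so $Q_+\in\mathcal B^0$. This conjugation is the device used in [G3].

The dual of the quotient space $(H^s,a)$ consists of the $g\in H^{-s}(\hat M)$ supported in $M$, with norm $(Ag,g)^{1/2}$. Since $\Lambda^\dagger$ and its inverse preserve support in $M$, these $g$ are exactly the forms $\Lambda^\dagger eh$ with $h\in L^2(M)$. For such $g$,
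$$\langle u,g\rangle=(Ju,h),\qquad (Ag,g)=(Q_+h,h)\ge c\|h\|_0^2 .$$
Therefore
$$a(u,u)=\sup_{h\ne0}\frac{|(Ju,h)|^2}{(Q_+h,h)}=(Q_+^{-1}Ju,Ju).$$
Thus $B=Q_+^{-1}$, which lies in $\mathcal B^0$ by (B3). ∎

From now on we use only the conclusion of Lemma 1. So both theorems hold for every inner product of that form.

Because the principal symbol of $\Lambda$ is scalar, $[\Lambda,d]\Lambda^{-1}$ has order $0$. It also has type $0$. Thus, on $L^2$,
$$D:=JdJ^{-1}=d+R,\qquad R=([\Lambda,d]\Lambda^{-1})_+\in\mathcal B^0 .\tag{2}$$
The map $J$ is unitary from $(H^s,a)$ onto $L^2$ with the inner product $b(v,w)=(Bv,w)$. It carries $d$ to $D$, whose domain is $\{w\in L^2:dw\in L^2\}$. We have $D^2=0$, and the $b$-adjoint of $D$ is
$$D^*=B^{-1}(d^\dagger+R^\dagger)B,\qquad\operatorname{dom}D^*=B^{-1}\operatorname{dom}d^\dagger .\tag{3}$$
By Friedrichs' lemma, smooth forms are a core for $D$, and hence for $d$ on $H^s$. So our adjoint agrees with that of [FKP1, FKP2].

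**Convention.** In Sections 4–6 we work with $D$ and $b$. We keep the letters $\Box,N,\mathcal H$ for the conjugated objects. The exponent $r$ of the theorems becomes $\rho=r-s$.

We record two standard pieces of Hilbert space algebra.

**Minimal solutions.** Put $Z=\ker D$ and $Y=\operatorname{ran}D$, and suppose $Y$ is closed. Let $P_Z,P_Y$ be the $b$-orthogonal projections, so that $P_{\mathcal H}=P_Z-P_Y$. Define the bounded operator $K$ by
$$DKf=P_Yf,\qquad Kf\perp_b Z.$$
Then $K=KP_Y$, and $KD=I-P_Z$ on $\operatorname{dom}D$. Taking adjoints gives
$$\operatorname{ran}K^*\subset Y\cap\operatorname{dom}D^*,\qquad D^*K^*=I-P_Z,\qquad K^*D^*=P_Y\ \text{ on }\operatorname{dom}D^* .$$
Since $DK^*=0$ and $D^*K=0$, it follows that
$$\begin{gathered}N=KK^*+K^*K,\qquad D^*N=K,\qquad DN=K^*,\\ w=P_{\mathcal H}w+KDw+K^*D^*w\qquad(w\in\operatorname{dom}D\cap\operatorname{dom}D^*).\end{gathered}\tag{4}$$

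**Change of inner product.** Let $V\subset L^2$ be a closed subspace with $L^2$-orthogonal projection $\Pi_V$. The operator
$$T_V=\Pi_VB+I-\Pi_V$$
is block triangular with positive definite diagonal blocks, so it is invertible on $L^2$. The $b$-orthogonal projection onto $V$ is
$$P_V=T_V^{-1}\Pi_VB.\tag{5}$$
Indeed, $T_Vv=\Pi_VBf$ says exactly that $v\in V$ and $\Pi_VB(f-v)=0$. This way of comparing projections is in the spirit of the Kerzman–Stein formula.

## 4. The Green operator of the de Rham complex

**Proposition 2.** The range $Y$ is closed, and $\mathcal H$ is a finite dimensional space of smooth forms. Moreover,
$$P_Y,P_Z\in\mathcal B^0,\qquad K,K^*\in\mathcal B^{-1},\qquad N\in\mathcal B^{-2}.$$

*Proof.* Let $\delta$ be the formal $L^2$ adjoint of $d$. By (B4) and (B1),
$$G=(S_0+i)^{-1}=(d+\delta-i)(S_0^2+1)^{-1}\in\mathcal B^{-1}.$$
Suppose that $C\in\mathcal B^0$ and that $S_0+C:\operatorname{dom}S_0\to L^2$ is bijective. Then $(S_0+C)G=I+(C-i)G$ is invertible on $L^2$. By (B3),
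$$(S_0+C)^{-1}=G\,(I+(C-i)G)^{-1}\in\mathcal B^{-1}.\tag{$*$}$$

The operator $S=D+D^\dagger=S_0+R+R^\dagger$ is self-adjoint on $L^2$. By $(*)$, $(S+i)^{-1}$ lies in $\mathcal B^{-1}$, and in particular it is compact. So $\ker S$ is finite dimensional. Its elements satisfy $w=i(S+i)^{-1}w$, so they are smooth by (B2).

The $L^2$ projection $E$ onto $\ker S$ therefore has a smooth kernel. The operator $S+E$ is bijective, and $(*)$ gives $F=(S+E)^{-1}\in\mathcal B^{-1}$. Since $EF=E$,
$$I=DF+D^\dagger F+E .$$
Because $D^2=0$, the ranges of $D$ and $D^\dagger$ are $L^2$-orthogonal, and $\ker S=\ker D\cap\ker D^\dagger$. Thus the three terms have mutually orthogonal ranges.

In particular, $f=DFf$ for $f\in\overline Y$. So $Y$ is closed, $Z=Y\oplus\ker S$, and
$$\Pi_Y=DF\in\mathcal B^0,\qquad\Pi_Z=DF+E\in\mathcal B^0 .$$
By (5) and (B3), $P_Y,P_Z\in\mathcal B^0$. Next,
$$K=(I-P_Z)FP_Y\in\mathcal B^{-1},\qquad K^*=B^{-1}K^\dagger B\in\mathcal B^{-1},$$
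and $N\in\mathcal B^{-2}$ by (4). Finally, $\mathcal H=(I-P_Y)Z=(I-P_Y)\ker S$ is finite dimensional and consists of smooth forms. ∎

**Proof of Theorem A(a), (b), (d).** The decomposition follows because $Y$ is closed. A smooth $f\in Z$ equals $P_{\mathcal H}f+DKf$ with $Kf$ smooth, and $\mathcal H\cap Y=0$. So $\mathcal H$ represents the cohomology of $D$ on smooth forms, which $J^{-1}$ identifies with de Rham cohomology. This proves (a).

Part (b) follows from the last identity in (4). Part (d), and the estimate in (c) for $\rho>-1+1/p$, follow from Proposition 2 and (B2). ∎

**Proof of Theorem A(e).** Let $\nu$ be the outward unit normal, and put
$$D^\#=B^{-1}(\delta+R^\dagger)B,\qquad\tau w=\iota_\nu(Bw)|_{\partial M},\qquad L=DD^\#+D^\#D .$$
For smooth forms, Green's formula reads
$$b(Dv,w)-b(v,D^\#w)=\int_{\partial M}\langle v,\tau w\rangle .$$
So a smooth $w$ lies in $\operatorname{dom}D^*$ exactly when $\tau w=0$, and then $D^*w=D^\#w$. For $w=Ju$ and $g=Jf$, the boundary value problem is
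$$Lw=g,\qquad\tau w=0,\qquad\tau Dw=0.\tag{6}$$
When $\rho>-1+1/p$, the operator $L:H^{\rho+2}_p\to H^\rho_p$ is bounded, and both traces in (6) are continuous on $H^{\rho+2}_p$. The identities $LNg=g-P_{\mathcal H}g$, $\tau Ng=0$, $\tau DNg=0$ and $P_{\mathcal H}Ng=0$ therefore extend from smooth $g$ to all $g\in H^\rho_p$. This proves existence.

For uniqueness, let $\varphi$ be smooth and put $v=N\varphi$. For smooth $w$, Green's formula gives
$$b(Lv,w)-b(v,Lw)=\int_{\partial M}\big(\langle D^\#v,\tau w\rangle+\langle v,\tau Dw\rangle\big).$$
By density this holds for all $w\in H^{\rho+2}_p$. If $w$ solves (6) with $g=0$, we obtain $b(\varphi-P_{\mathcal H}\varphi,w)=0$ for every smooth $\varphi$. Hence $w=P_{\mathcal H}w$. ∎

## 5. The exact range of exponents

### Sufficiency in top degree

On $n$-forms, $N=K^*K$. Let $g$ be a smooth $(n-1)$-form. Then $K^\dagger g=BK^*B^{-1}g$ is a smooth $n$-form. Its contraction with $\nu$ on $\partial M$ is $\tau K^*B^{-1}g=0$. Since it has top degree, $K^\dagger g$ itself vanishes on $\partial M$.

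Let $-2+1/p<\rho<-1+1/p$, so that $1/p'<-\rho<1+1/p'$. For a smooth $n$-form $f$,
$$|(Kf,g)|=|(f,K^\dagger g)|\le C\|f\|_{H^\rho_p}\|eK^\dagger g\|_{H^{-\rho}_{p'}(\hat M)}\le C\|f\|_{H^\rho_p}\|g\|_{H^{-\rho-1}_{p'}} .$$
By duality, $\|Kf\|_{H^{\rho+1}_p}\le C\|f\|_{H^\rho_p}$. Since $\rho+1>-1+1/p$, we may apply (B2) to $K^*$ and obtain the estimate for $N$. The remaining value $\rho=-1+1/p$ follows by interpolation.

### Necessity

We first recall an elementary fact: *if $\phi$ is smooth on $M$ and $e\phi\in H^{1/p}_p(\hat M)$, then $\phi$ vanishes on $\partial M$.*

To see this, work in a boundary chart. Interpolation between $L^p$ and $H^1_p$ gives
$$\|\psi(\cdot+h)-\psi\|_{L^p}\le C|h|^{1/p}\|\psi\|_{H^{1/p}_p}.$$
By density of test functions, the left side is $o(|h|^{1/p})$ for each $\psi\in H^{1/p}_p$. A jump across the boundary would make it at least $c|h|^{1/p}$ for small normal $h$.

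Now put $j=0$ if $q<n$ and $j=1$ if $q=n$. Suppose the estimate in (c) holds on $q$-forms for some $\rho\le-j-1/p'$. Interpolating with a large exponent, we may assume $\rho=-j-1/p'$. Note that $\rho+2>0$.

Since $N$ is $b$-self-adjoint, smooth $q$-forms $f,g$ satisfy
$$|(f,BNg)|=|(Nf,Bg)|\le C_g\|f\|_{H^\rho_p}.$$
Hence $eBNg\in H^{j+1/p'}_{p'}(\hat M)$. Apply the elementary fact, with exponent $p'$, to $BNg$ and then, if $j=1$, to its first derivatives. We obtain:
$$BNg\text{ and its derivatives of order}\le j\text{ vanish on }\partial M,\text{ for every smooth }q\text{-form }g.\tag{7}$$

*The case $q<n$.* Since $N:L^2\to H^2$ is bounded, (7) shows that $Bv$ vanishes on $\partial M$ for every $q$-form $v$ in $NL^2=\operatorname{dom}\Box\cap\mathcal H^\perp$. By the spectral theorem, these $v$ are dense among the $q$-forms of $\operatorname{dom}D\cap\operatorname{dom}D^*\cap\mathcal H^\perp$ in the graph norm. By part (b), that norm dominates the $H^1$ norm.

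Consequently, $B(w-P_{\mathcal H}w)$ vanishes on $\partial M$ for every smooth $q$-form $w$ with $\tau w=0$. The boundary values of these forms $Bw$ therefore lie in a finite dimensional space.

But $Bw$ can be any smooth $q$-form whose normal part vanishes on $\partial M$. Since $q\le n-1$ and $n\ge2$, the boundary values of such forms span an infinite dimensional space. This is a contradiction.

*The case $q=n$.* Here $\mathcal H^n\cong H^n_{\rm dR}(M)=0$. Choose a smooth $n$-form $\phi$ that vanishes on $\partial M$ and whose normal derivative does not vanish identically there. Then $w=B^{-1}\phi$ is smooth and lies in $\operatorname{dom}\Box$. So $\phi=BN(\Box w)$ with $\Box w$ smooth, contradicting (7).

This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Now $D=\bar\partial+R$, and (3) holds with $\bar\partial$ in place of $d$. Let $\vartheta$ be the formal adjoint of $\bar\partial$. Let $\Pi$ be the $L^2$ projection onto $\ker\bar\partial$. Let $K_0$ be Kohn's $L^2$-minimal solution operator, taken to be zero on functions.

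We quote the classical $L^2$ theory. On a bounded pseudoconvex domain, $\operatorname{ran}\bar\partial=\ker\bar\partial$ in positive degrees. Under (1), the Kohn–Nirenberg estimates [KN], [St, Chapter 3] give, for all $\rho\ge0$, bounded maps
$$\Pi:H^\rho\to H^\rho,\qquad K_0,\ K_0^\dagger:H^\rho\to H^{\rho+\varepsilon}.\tag{8}$$
The bound for $K_0^\dagger$ is the higher-order estimate $\|u\|_{\rho+\varepsilon}\le C(\|\bar\partial u\|_\rho+\|\bar\partial^\dagger u\|_\rho)$ applied to $u=K_0^\dagger f$. As in Section 3,
$$(I-\Pi)w=K_0\bar\partial w,\qquad I-\Pi=\bar\partial^\dagger K_0^\dagger,\qquad\Pi v=K_0^\dagger\bar\partial^\dagger v,\tag{9}$$
for $w\in\operatorname{dom}\bar\partial$, and for $v\in\operatorname{dom}\bar\partial^\dagger$ of positive degree.

The $\bar\partial$-Neumann problem is not elliptic, so we cannot argue through (B3) and (B4). The next lemma replaces them.

**Lemma 3.** For every positive $B\in\mathcal B^0$ and every $\rho\ge0$, the operator $T=\Pi B+I-\Pi$ is an automorphism of $H^\rho$.

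*Proof.* The case $\rho=0$ was noted in Section 3. We use induction over integers $\rho\ge1$, for all positive $B$ simultaneously. The other exponents then follow by interpolation.

Choose finitely many real vector fields $V_j$ that are tangent to $\partial M$ and span its tangent space at every point. A smooth form lies in $\operatorname{dom}\bar\partial^\dagger$ exactly when its complex normal part vanishes on $\partial M$. Choose a degree-preserving connection that, near $\partial M$, preserves the subbundle of forms with zero complex normal part. Then $X_j=\nabla_{V_j}$ preserves the smooth forms in $\operatorname{dom}\bar\partial^\dagger$.

*Step 1: $[X_j,T]:H^\rho\to H^{\rho-1}$ is compact.* Write $X=X_j$. On smooth forms, (9) and $\Pi\bar\partial^\dagger=0$ give
$$[X,\Pi]=(I-\Pi)X\Pi-\Pi X(I-\Pi)=K_0[\bar\partial,X]\Pi-\Pi[X,\vartheta]K_0^\dagger .$$
The commutators on the right are first-order differential operators. By (8), $[X,\Pi]$ maps $H^\rho$ boundedly to $H^{\rho-1+\varepsilon}$.

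The interior symbol of $X$ is scalar. Its boundary symbol is also multiplication by a scalar, because $V_j$ is tangential. So both principal symbols of $[X,B]$ vanish, and $[X,B]$ is bounded on $H^\rho$ by (B5). Since
$$[X,T]=[X,\Pi](B-I)+\Pi[X,B],$$
Rellich's theorem proves Step 1.

*Step 2: an elliptic estimate.* Consider the column operator $(\bar\partial,\ \vartheta B,\ X_1,X_2,\dots)$. Its boundary symbol at $\xi'\ne0$ is injective, because $\xi'(V_j)\ne0$ for some $j$.

Its interior symbol is injective as well. Let $\sigma$ and $\beta$ be the principal symbols of $\bar\partial$ and $B$ at $\xi\neq0$. The matrix $\beta$ is positive definite, since $B\ge c$. Suppose $\sigma w=0$ and $\sigma^\dagger\beta w=0$. The Dolbeault symbol sequence is exact, so $w=\sigma v$ for some $v$. Then $\langle\beta w,w\rangle=\langle\sigma^\dagger\beta w,v\rangle=0$, and $w=0$.

By (B5),
$$\|w\|_\rho\le C\Big(\|\bar\partial w\|_{\rho-1}+\|\vartheta Bw\|_{\rho-1}+\sum_j\|X_jw\|_{\rho-1}+\|w\|_0\Big).$$

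*Step 3: invertibility.* We have
$$Tw-w=\Pi(Bw-w),\qquad Tw-Bw=(I-\Pi)(w-Bw).$$
The first form lies in $\ker\bar\partial$ and the second in $\operatorname{ran}\bar\partial^\dagger$. Hence $\bar\partial w=\bar\partial Tw$ and $\vartheta Bw=\vartheta Tw$. By the induction hypothesis, $\|X_jw\|_{\rho-1}\le C\|TX_jw\|_{\rho-1}$. Step 2 now gives
$$\|w\|_\rho\le C\Big(\|Tw\|_\rho+\sum_j\|[X_j,T]w\|_{\rho-1}+\|w\|_0\Big).$$
By Step 1, the error terms come from compact operators. So $T$ has closed range in $H^\rho$. It is injective there because it is injective on $L^2$.

The same argument applies to $B_\theta=(1-\theta)I+\theta B$ for $0\le\theta\le1$. This gives a norm-continuous path of injective semi-Fredholm operators on $H^\rho$ from $I$ to $T$. The index is constant along such a path, so $T$ is surjective. ∎

We now prove the theorem in four steps. Fix $\rho\ge0$.

**(i) Regularity for the first-order system.** Let $v\in\operatorname{dom}D\cap\operatorname{dom}D^*$ have positive degree. By (3) and (9),
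$$Tv=K_0(Dv-Rv)+K_0^\dagger(BD^*v-R^\dagger Bv).$$
If $v,Dv,D^*v\in H^t$ with $t\ge0$, then (8) and Lemma 3 give $v\in H^{t+\varepsilon}$ and
$$\|v\|_{t+\varepsilon}\le C(\|Dv\|_t+\|D^*v\|_t+\|v\|_t).\tag{10}$$
Iterating from $t=0$ shows that $Dv,D^*v\in H^\rho$ implies $v\in H^{\rho+\varepsilon}$.

**(ii) Vanishing and closed range.** By (i), a harmonic form $v$ of positive degree is smooth. Then $J^{-1}v$ is smooth and $\bar\partial$-closed, so $v=D(JK_0J^{-1}v)\in Y$. Since also $v\perp_bY$, we get $v=0$.

Estimate (10) with $t=0$ and Rellich's theorem now give $\|v\|_0\le C(\|Dv\|_0+\|D^*v\|_0)$ in positive degrees. Thus $D^*$ is bounded below on $\operatorname{dom}D^*\cap\overline Y$, where $\overline Y=(\ker D^*)^\perp$. So $D^*$ has closed range, and hence so does $D$.

The identities (4) therefore apply. Also, $P_Y=P_Z$ in positive degrees, and $P_Y=0$ on functions.

**(iii) The operators $P_Z$ and $K^*$.** Let $f\in H^\rho$, $z=P_Zf$ and $v=K^*f$. Then $v$ has no component of degree $0$, and $Dv=0$, $D^*v=f-z$. By (3), $\Pi B(f-z)=\Pi R^\dagger Bv$. Also $\bar\partial z=-Rz$. Hence
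$$Tz=\Pi Bf-\Pi R^\dagger Bv-K_0Rz .$$
Suppose $z\in H^t$ with $0\le t\le\rho$. Then (i) gives $v\in H^{t+\varepsilon}$, and Lemma 3 gives $z\in H^{\min(\rho,\,t+\varepsilon)}$. After finitely many steps, $P_Zf\in H^\rho$ and $K^*f\in H^{\rho+\varepsilon}$.

**(iv) The operator $K$.** Let $f\in H^\rho$ and $w=Kf$. Then $Dw=P_Yf\in H^\rho$ by (iii), and $w=D^*K^*w$. By (3) and (9),
$$Tw=\Pi R^\dagger BK^*w+K_0(P_Yf-Rw).$$
If $w\in H^t$ with $0\le t\le\rho$, then (iii), (8) and Lemma 3 give $w\in H^{t+\varepsilon}$. Hence $Kf\in H^{\rho+\varepsilon}$.

The maps in (iii) and (iv) are bounded by the closed graph theorem. Since $D^*N=K$, $DN=K^*$ and $N=KK^*+K^*K$, Theorem B follows. ∎

## 7. Fractional inner products cannot be chosen arbitrarily

Let $M=[0,\pi]\times S^1$ be the flat cylinder, with coordinates $(x,y)$, and let $0<s<1$. Put $A=1+\Delta_{\rm Neu}$, where $\Delta_{\rm Neu}$ is the scalar Neumann Laplacian. Define $a(u,v)=(A^{s/2}u,A^{s/2}v)$ coefficientwise. This is the spectral interpolation inner product on $[L^2,H^1]_s=H^s$.

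**Proposition 4.** For this inner product, the equation $\Box u=\cos x$ on functions has a solution, and no solution is smooth.

*Proof.* The function $g=-2^sA^{-s}\sin x$ lies in $H^s$ and depends only on $x$. Let $u$ be a primitive of $g$ in $x$. For $v\in\operatorname{dom}d$,
$$a(du,dv)=-2^s(\sin x,\partial_xv)=2^s(\cos x,v)=a(\cos x,v).$$
So $\Box u=\cos x$, and any other solution differs from $u$ by a constant. For integers $j\ge1$,
$$\int_0^\pi g(x)\cos 2jx\,dx=\frac{2^{s+1}}{(1+4j^2)^s(4j^2-1)}\asymp j^{-2-2s}.$$
If $g$ were smooth, integration by parts would make this integral equal to $cj^{-2}+O(j^{-4})$ for a constant $c$. That is impossible for $0<s<1$. ∎
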